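# Airplane refueling has an FPTAS, and a complexity dichotomy for sequencing with smooth costs

Claude

*Autonomous unpublished manuscript*

**Abstract.** The airplane refueling problem has a PTAS and was recently proved NP-complete by a reduction with exponentially large numbers. We give an FPTAS and a pseudo-polynomial algorithm, so the problem is only weakly NP-hard. Both algorithms extend to the single-machine objective $\sum w_jC_j^\beta/\beta$ for every nonzero rational $\beta\ge-1$. We also prove that minimizing $\sum w_jf(C_j)$ is NP-hard for every smooth increasing $f$ that is neither affine nor exponential, under mild computability assumptions. This includes $\sum w_jC_j^2$.

## 1. Introduction

There are $n$ jobs with rational lengths $p_j>0$ and weights $w_j>0$. An order of the jobs, run from time 0 without idle time, determines start times $S_j$ and completion times $C_j$. For a fixed increasing function $f$, problem $\Pi(f)$ asks for an order minimizing
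$$F=\sum_j w_jf(C_j).$$

Write $f_\beta(t)=t^\beta/\beta$. Problem $\Pi(f_{-1})$, which maximizes $\sum w_j/C_j$, is the **airplane refueling problem**. The $w_j$ are tank volumes, the $p_j$ are consumption rates, and the sum is the range of the last airplane in a fleet that shares fuel in flight. Woeginger [17] asked for its complexity.

### Best previous results

- **Airplane refueling.** Gamzu and Segev [2] gave a PTAS. In December 2026, Harks [4] proved NP-completeness by a reduction from Partition. These results leave open strong NP-hardness, a pseudo-polynomial algorithm, and an FPTAS. The exact algorithm of Li, Hu, Luo and Cui [9] has a running time governed by the number of orders that satisfy certain dominance rules.
- **General costs.** Megow and Verschae [10] gave a PTAS for nonnegative nondecreasing $f$. Höhn and Jacobs [6] proved strong NP-hardness for piecewise linear costs. Affine and exponential costs are solved by sorting [14, 12].
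- **Powers.** The quadratic case goes back to Townsend [15]. To my knowledge, neither NP-hardness nor an FPTAS was known for any $\beta>0$ with $\beta\ne1$; see [1, 4].

### New results

In the algorithms the lengths are scaled to integers, and $P=\sum_jp_j$.

**Theorem 1.** Fix a nonzero rational $\beta\ge-1$.

1. $\Pi(f_\beta)$ has an FPTAS.
2. $\Pi(f_\beta)$ can be solved exactly with $n^{O(1)}P$ arithmetic operations, comparisons and evaluations of $f_\beta$. For integer $\beta$, including airplane refueling, this is pseudo-polynomial time in the bit model.

For $\beta\le1$ and for $\beta=2$, the operation counts are $O(n^7\varepsilon^{-1}\log P)$ and $O(n^6P)$. For the other values, the exponent of $n$ depends on $\beta$.

Call $f\in C^4(0,\infty)$ *tame* if:

- $f'>0$, and $|f(t)|\le t^{-O(1)}$ as $t\to0$;
- for each fixed rational $t>0$, the numbers $f(t),\dots,f'''(t)$ can be computed to $b$ bits in time polynomial in $b$.

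**Theorem 2.** Let $f$ be tame. Unless $f$ is affine or of the form $a+b\exp(ct)$, problem $\Pi(f)$ is NP-hard. In particular, $\Pi(f_\beta)$ is NP-hard for every rational $\beta\notin\{0,1\}$.

Section 5 applies these theorems to block stacking, robust appointment scheduling, controllable processing times and speed scaling. I do not obtain an FPTAS for $\beta<-1$.

### Method and credit

The starting point is the idea of Bansal, Dürr, Thang and Vásquez [1]. A weighted sum of exchange inequalities eliminates the jobs between two given jobs, and so turns local precedence into global precedence.

We use this idea to show that a job's start time determines which longer jobs precede it when $\beta<1$. When $\beta>1$, it determines which shorter jobs precede it, up to $O(1)$ exceptions. For $\beta=-1$ such a rule is due to Vásquez [16] and Li et al. [9].

We then show that recursing in order of length needs only polynomially many job sets. This step is new also for $\beta=-1$. It is in the spirit of Lawler's algorithm for total tardiness [8].

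Theorem 2 extends Harks's Taylor-expansion reduction from $-1/t$ to general $f$. His quadratic gadget applies when $(\log f')''>0$. The opposite sign, which includes every $\beta>1$, needs a new gadget.

## 2. Exchange lemmas

Throughout Sections 2 and 3, $f=f_\beta$ with $\beta\ge-1$ and $\beta\notin\{0,1\}$. The case $\beta=1$ is Smith's rule [14]. Put
$$\langle x,y\rangle=f(y)-f(x)=\int_x^y t^{\beta-1}\,dt .$$

Fix a short job $i$ and a long job $j$, with lengths $p<q$, and let $r=w_j/w_i$. Define
$$\phi(t)=\frac{\langle t+p,t+p+q\rangle}{\langle t+q,t+p+q\rangle}>1,\qquad \sigma(t)=\frac{\langle t,t+p\rangle}{\langle t,t+q\rangle}\in(0,1).$$
If the two jobs are adjacent and the pair starts at time $t$, then $ji$ is strictly cheaper when $r>\phi(t)$, and $ij$ is strictly cheaper when $r<\phi(t)$.

For $x<y<z$, the ratio $\langle t+x,t+y\rangle/\langle t+y,t+z\rangle$ strictly decreases in $t$ if $\beta<1$, and strictly increases if $\beta>1$. To see this, divide both integrands by $(t+y)^{\beta-1}$. Both $\phi-1$ and $\sigma/(1-\sigma)$ are such ratios. Hence **$\phi$ and $\sigma$ strictly decrease for $\beta<1$ and strictly increase for $\beta>1$.**

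Consider an optimal order containing the segment $iBj$ or $jBi$, starting at time $a\ge0$. Let the jobs of $B$ have weights $v_1,\dots,v_m$, in order. Let $x_l$ be $a$ plus the total length of the first $l$ jobs of $B$. Set
$$x_0=a,\qquad b=x_m,\qquad E=b+p+q.$$

The first lemma is the interval form of [1, Theorem 1].

**Lemma 3.** If the segment is $jBi$, then $r\ge\min_{a\le t\le b}\phi(t)$.

*Proof.* Let $\mu>1$ be this minimum and suppose $r<\mu$. By optimality,
$$X:=F(jiB)-F(jBi)=\sum_l v_l\langle x_l+q,x_l+p+q\rangle-w_i\langle a+p+q,E\rangle\ge0 .$$
Comparing term by term,
$$F(ijB)-F(iBj)=\sum_l v_l\langle x_l+p,x_l+p+q\rangle-w_j\langle a+p+q,E\rangle\ge\mu X\ge X .$$
Also $F(ijB)<F(jiB)$, because $r<\phi(a)$. Hence $F(iBj)<F(jBi)$, a contradiction. ∎

**Lemma 4.** Suppose the segment is $iBj$. Let $0\le\theta_1\le\dots\le\theta_m$ satisfy $\theta_l\le\sigma(x_l)$. Then
$$\frac{\langle a+p,E\rangle}{r}\ \ge\ \langle b+q,E\rangle+\sum_{l=1}^m\theta_l\langle x_{l-1}+q,x_l+q\rangle. \tag{1}$$

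*Proof.* For $h=0,\dots,m$, move $i$ to the end of the segment and put $j$ after the first $h$ jobs of $B$. Optimality gives
$$w_i\langle a+p,E\rangle-w_j\langle x_h+q,E\rangle-\sum_{l\le h}v_l\langle x_l,x_l+p\rangle+\sum_{l>h}v_l\langle x_l+p,x_l+q\rangle\ge0 .$$
Set $\theta_0=0$ and $\theta_{m+1}=1$. Multiply inequality $h$ by $\theta_{h+1}-\theta_h$ and add. The coefficient of $v_l$ is
$$\theta_l\langle x_l,x_l+q\rangle-\langle x_l,x_l+p\rangle\le0.$$
Dropping these terms and dividing by $w_j$ gives (1). ∎

### 2.1 The concave range

**Lemma 5.** If $-1\le\beta<1$ and the segment is $iBj$, then $r\le\phi(a)$.

*Proof.* This is immediate if $B$ is empty, so let $b>a$. Since $\sigma$ decreases, we may take every $\theta_l=\sigma(b)$ in (1). This gives
$$1-\frac1r\le\frac{\langle a+p,a+q\rangle+(1-\sigma(b))\langle a+q,b+q\rangle}{\langle a+p,a+p+q\rangle+\langle a+p+q,E\rangle}.$$
We have $1-1/\phi(a)=\langle a+p,a+q\rangle/\langle a+p,a+p+q\rangle$. By the mediant inequality, it suffices to prove
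$$\langle b+p,b+q\rangle\langle a+q,b+q\rangle\langle a+p,a+p+q\rangle\le\langle a+p,a+q\rangle\langle a+p+q,E\rangle\langle b,b+q\rangle. \tag{2}$$

Let $c=(1-\beta)/2$. For $0<x<y$,
$$\langle x,y\rangle=(y-x)(xy)^{-c}\exp\!\big(-\omega(\log(y/x))\big),\qquad \omega(L)=\log\frac{\beta\sinh(L/2)}{\sinh(\beta L/2)} .$$
Because $|\beta|\le1$,
$$4\omega''(L)=\frac{\beta^2}{\sinh^2(\beta L/2)}-\frac1{\sinh^2(L/2)}\ge0 .$$
The limits of $\omega'$ at $0$ and $\infty$ are $0$ and $(1-|\beta|)/2$. So $\omega$ is convex and $0\le\omega'\le c$.

Put $\Omega(z)=\omega(\log(1+z))$. The logarithm of the right side of (2) minus that of the left side is the sum of three terms:
$$c\log\frac{1+q/b}{1+q/(b+p)}-\Big[\Omega\big(\tfrac qb\big)-\Omega\big(\tfrac q{b+p}\big)\Big],$$
$$\Omega\big(\tfrac{b-a}{a+q}\big)-\Omega\big(\tfrac{b-a}{a+p+q}\big),$$
$$\Big[\Omega\big(\tfrac q{a+p}\big)-\Omega\big(\tfrac q{b+p}\big)\Big]-\Big[\Omega\big(\tfrac{q-p}{a+p}\big)-\Omega\big(\tfrac{q-p}{b+p}\big)\Big].$$
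The first is nonnegative because $\omega'\le c$, and the second because $\omega'\ge0$.

For the third, $u\mapsto\Omega(\exp u)$ is convex, being a nondecreasing convex function of a convex function. The two brackets are its increments over intervals of equal length, and the first interval lies further to the right. So the third term is nonnegative too. ∎

Lemmas 3 and 5 also prove the case $0<\beta<1$ of the local–global conjecture of [1]: a job that is strictly preferred to another at every start time precedes it in every optimal order.

### 2.2 The convex range

For $\beta>1$, the direct interval analogue of Lemma 5 is false [1]. The following substitute is enough.

**Lemma 6.** For each $\beta>1$ there is a constant $c_\beta$ with this property. If the segment is $iBj$, and the start time $s=b+p$ of $j$ satisfies $s\ge c_\beta p$, then $r<\phi(s)$. For $\beta=2$, no condition on $s$ is needed.

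*Proof.* Let $\gamma=\beta-1$, $d=q-p$ and $Y=E+p$. For $0<z\le1$ define
$$\chi(z)=\frac{\beta z}{1-(1-z)^\beta}=\Big(\int_0^1(1-zu)^\gamma\,du\Big)^{-1}.$$
Then $\chi\ge1$, $\chi$ is strictly increasing, and
$$\langle y-\ell,y\rangle=\ell y^\gamma/\chi(\ell/y). \tag{3}$$

The function $\chi$ is also convex. With $v=1-z$,
$$\chi''(z)=\beta^2v^{\beta-2}\,\frac{(\beta-1)(1-v^{\beta+1})-(\beta+1)(v-v^\beta)}{(1-v^\beta)^3}.$$
For $v=\exp(-2u)$, the numerator is a positive multiple of $(\beta-1)\sinh((\beta+1)u)-(\beta+1)\sinh((\beta-1)u)$. This is nonnegative because $\sinh(x)/x$ increases.

*Step 1: reduction to one inequality.* Put $R(u,v)=\chi(v)/\chi(u)-1$ and $R_0=R(p/Y,q/Y)>0$. By (3), $R_0=q/(p\phi(s))-1$.

Take $\theta_l=\sigma(x_l)$ in (1). Since $\sigma$ increases, the sum there is at least $\int_a^b\sigma(x)(x+q)^\gamma dx$. Multiply by $q/p$, use (3), and subtract $\langle a+p,E\rangle=\langle s,E\rangle+\int_a^b(x+p)^\gamma dx$. This gives
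$$\Big(\frac q{pr}-1\Big)\langle a+p,E\rangle\ge R_0\big(\langle a+p,E\rangle+\Xi\big),$$
where
$$\Xi=\langle s,E\rangle\Big(\frac{R(\frac pE,\frac qE)}{R_0}-1\Big)+\int_a^b(x+p)^\gamma\Big(\frac{R(\frac p{x+p},\frac q{x+q})}{R_0}-1\Big)dx .$$
It therefore suffices to show $\Xi>0$.

*Step 2: the case $\beta=2$.* Here $R(u,v)=(v-u)/(2-v)$, so
$$\Xi=pq+\int_a^b\frac{2x(s-x)-pq}{2x+q}\,dx .$$
Since $s-x\ge p$, the integrand is at least $-p$, and it is nonnegative for $x\ge q/2$. Thus $\Xi\ge pq/2$.

*Step 3: a lower bound for general $\beta$.* Let $\Psi(y)=y\chi(p/y)$. Chord slopes of $\chi$ are nondecreasing in both endpoints. Hence
$$\frac{R(\frac pE,\frac qE)}{R_0}\ge\frac{\Psi(Y)}{\Psi(E)},\qquad \frac{R(\frac p{x+p},\frac q{x+q})}{R_0}\ge\frac x{x+q}\cdot\frac{\Psi(Y)}{\Psi(x+p)},$$
where we used $\frac q{x+q}-\frac p{x+p}=\frac{xd}{(x+p)(x+q)}$.

The function $\Psi$ is convex because $\chi$ is, and $\Psi'(y)/\Psi(y)=\chi(p/y)(1-p/y)^\gamma/y$. So for $p<y\le Y$,
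$$\Psi(Y)/\Psi(y)\ge1+(Y-y)(1-p/y)^\gamma/y .$$
With $\nu=(x/(x+p))^\beta$, the last factor in the integrand of $\Xi$ is therefore at least
$$\frac{(s-x)\nu-q(1-\nu)}{x+q}.$$
Using $1-\nu\le\beta p/(x+p)$ and $p/E\le1/2$, we obtain $\Xi\ge I_0+I_1-I_2$, where
$$I_0=\frac{p\langle s,E\rangle}{2^\gamma E},\qquad I_1=\int_a^b\frac{x^\beta(s-x)}{(x+p)(x+q)}dx,\qquad I_2=\beta pq\int_a^b\frac{(x+p)^{\gamma-1}}{x+q}dx .$$
Note that $I_0>0$, $I_1\ge0$ and $I_2\le(\beta/\gamma)ps^\gamma$.

*Step 4: three cases.* Choose $K\ge2$ with $K^\gamma>2^\beta\beta^2/\gamma$, and set
$$\delta=\frac1{2^{\gamma+2}\beta K},\qquad c_\beta=\frac{2^{\beta+1}K\beta}{\gamma\delta^2}.$$
Then $\delta\le1/4$ and $c_\beta\ge4$, so $b-\delta s\ge s/2$.

- If $E\ge Ks$, then $\langle s,E\rangle\ge E^\beta/(2\beta)$. Thus $I_0\ge pK^\gamma s^\gamma/(2^\beta\beta)>I_2$.
- If $E<Ks$ and $b-a\le\delta s$, then $x\ge s/2$ throughout the integral. Since $\langle s,E\rangle\ge qs^\gamma$,
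$$I_2\le4\beta\delta pqs^{\gamma-1}=\frac{pqs^{\gamma-1}}{2^\gamma K}<I_0.$$
- If $E<Ks$ and $b-a>\delta s$, then
$$I_1\ge\int_{b-\delta s}^b\frac{(s/2)^\beta(b-x)}{Ks^2}dx=\frac{\delta^2s^\beta}{2^{\beta+1}K}\ge\frac\beta\gamma ps^\gamma\ge I_2 .$$

In each case $\Xi>0$. ∎

## 3. The algorithms: proof of Theorem 1

Number the jobs by nondecreasing length if $\beta<1$, and by nonincreasing length if $\beta>1$. Break ties by nonincreasing weight. Fix an optimal order $\pi^*$ in which jobs of equal length appear in index order. One exists, because sorting such jobs within their slots does not increase the cost. Let
$$L_k=\{h>k:\ h\text{ precedes }k\text{ in }\pi^*\}.$$

**Lemma 7.** In polynomial time we can list families $\mathcal L_1,\dots,\mathcal L_n$ with $L_k\in\mathcal L_k$ and $|\mathcal L_k|\le N$. Here $N=n$ if $\beta<1$ or $\beta=2$, and $N=n^{O(1)}$ otherwise.

*Proof.* Let $T_k(t)$ be the set of jobs $h>k$ with $p_h\ne p_k$ for which the pair $hk$ is strictly cheaper than $kh$ at start time $t$. By monotonicity of $\phi$, the set $T_k(t)$ grows with $t$. So it takes at most $n$ values.

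We find its values for $t\in\{0,\dots,P\}$ by one binary search for each $h$. Each test asks for the sign of a rational combination of three $\beta$-th powers of integers. This is an algebraic number of bounded degree, so the test takes polynomial time.

*Let $\beta<1$*, and let $h$ be longer than $k$. If $h$ precedes $k$, Lemma 3 gives $r\ge\phi(S_k-p_h)>\phi(S_k)$. Otherwise Lemma 5 gives $r\le\phi(S_k)$. Hence $L_k=T_k(S_k)$.

*Let $\beta>1$*, and let $h$ be shorter than $k$. If $k$ precedes $h$, Lemma 3 gives $r\ge\phi(S_k)$. Hence $T_k(S_k)\subseteq L_k$. For $\beta=2$, Lemma 6 gives equality.

For other $\beta>1$, Lemma 6 shows that each job in $L_k\setminus T_k(S_k)$ has length greater than $S_k/c_\beta$. These jobs all finish by time $S_k$, so there are fewer than $c_\beta$ of them. We list all sets obtained from some $T_k(t)$ by adding fewer than $c_\beta$ jobs of index above $k$. ∎

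Let $\mathcal L$ consist of all sets in $\bigcup_k\mathcal L_k$, together with $\emptyset$ and $J=\{1,\dots,n\}$. Define
$$\mathcal F=\big\{(\{k,\dots,n\}\cap L')\setminus L:\ 1\le k\le n,\ \ L,L'\in\mathcal L\big\}.$$
Then $|\mathcal F|=O(n^3N^2)$, and $\emptyset,J\in\mathcal F$.

A *split* of a nonempty $B\in\mathcal F$ is a triple $(B^-,k,B^+)$ with $k=\min B$ such that, for some $L\in\mathcal L_k$,
$$B^-=B\cap L\in\mathcal F,\qquad B^+=B\setminus(L\cup\{k\})\in\mathcal F .$$
A *derivation* splits $J$ recursively down to empty sets. It produces an order by placing $B^-$ before $k$ and $B^+$ after $k$ at every split.

**Lemma 8.** Some derivation produces $\pi^*$.

*Proof.* Let $B_k$ be the maximal run of consecutive jobs in $\pi^*$ that contains $k$ and has no index below $k$. Let $u$ and $v$ be the jobs immediately before and after this run. Both have index below $k$, so
$$B_k=(\{k,\dots,n\}\cap L_v)\setminus L_u .$$
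If $u$ is missing, use $\emptyset$ for $L_u$. If $v$ is missing, use $J$ for $L_v$. Thus $B_k\in\mathcal F$.

The part of $B_k$ before $k$ is $B_k\cap L_k$. It is either empty or equal to $B_h$, where $h$ is its smallest index. The part after $k$ is likewise empty or of the form $B_h$. So these two parts form a split of $B_k$. Since $B_1=J$, the lemma follows. ∎

**Exact algorithm.** For $B\in\mathcal F$ and integers $0\le t\le P-p(B)$, compute $V(\emptyset,t)=0$ and
$$V(B,t)=\min_{(B^-,k,B^+)}\big\{V(B^-,t)+w_kf(t')+V(B^+,t')\big\},\qquad t'=t+p(B^-)+p_k. \tag{4}$$
Here $p(B)$ is the total length of $B$, and an empty minimum is $+\infty$.

The value $V(J,0)$ is the least cost of a derivation, which is the optimum by Lemma 8. Listing all splits takes $O(n^4N^3)$ operations, and evaluating (4) takes $O(n^3N^3P)$. For integer $\beta$, every finite value is a sum of at most $n$ rationals of polynomial size.

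**FPTAS.** Let $\delta>0$ satisfy $(1+\delta)^n\le2$. Let $G$ be the set of nonnegative integers with at most $\lceil\log_2(1/\delta)\rceil+1$ significant binary digits. Rounding an integer up to $G$ multiplies it by at most $1+\delta$. Moreover, $G$ has $O(\delta^{-1}\log P)$ elements up to $2P$.

Evaluate (4) for $t\in G$ with $t\le2P$. Round $t'$ up to $G$, and discard transitions with $t'>2P$.

In any derivation, the rounded start time of a set at depth $h$ lies between its true start time and $(1+\delta)^h$ times that value. This follows by induction on $h$. So the rounded completion times satisfy
$$C_k\le\widetilde C_k\le(1+\delta)^nC_k\le2P .$$
In particular, no derivation of $J$ is discarded. Since $f$ is increasing, the order $\pi$ returned satisfies
$$F(\pi)\le\sum_kw_kf\big((1+\delta)^nC_k(\pi^*)\big)=(1+\delta)^{n\beta}F(\pi^*). \tag{5}$$
A choice $\delta=\Theta(\varepsilon/n)$ gives $F(\pi)\le F(\pi^*)+\varepsilon|F(\pi^*)|$, using $O(n^4N^3\varepsilon^{-1}\log P)$ operations.

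For non-integer $\beta$, replace the values of $f$ by rationals with relative error $O(\varepsilon)$. All terms of the objective have the same sign, so this adds only $O(\varepsilon)$ relative error. The FPTAS is therefore polynomial in the bit model. ∎

## 4. Hardness: proof of Theorem 2

For given lengths with sum $P$, let $M_j=C_j-(P+p_j)/2$. This is the signed distance from the centre of the schedule to the midpoint of job $j$. Put
$$Q=\sum_jp_j^2M_j^2 .$$
For integer lengths, $4Q$ is an integer. We show that minimizing and maximizing $Q$ are both NP-hard, and then embed one of them in $\Pi(f)$.

**Lemma 9** (Harks [4, Lemma 3.1]). Given integer lengths and $\tau$, deciding whether $\min Q\le\tau$ is NP-hard.

*Proof.* Take a Partition instance with items $a_i$ of sum $2B$, and let $\Sigma=\sum a_i^2$. Use jobs of lengths $a_i$ and one job of length $L=2B\Sigma+1$. Every item satisfies $L/2-B\le|M_i|\le L/2+B$. If the long job starts at $B$, then $Q\le\tau:=\Sigma(L/2+B)^2$. Otherwise $Q\ge L^2+\Sigma(L/2-B)^2=\tau+L$. ∎

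**Lemma 10.** Given integer lengths and $\tau$, deciding whether $\max Q\ge\tau$ is NP-hard.

*Proof.* We pass from V-shaped orders to a quadratic form in signs, as is familiar from work on completion time variance [7].

*Step 1: a hard signing problem.* Given integers $\delta_1,\dots,\delta_m\ge0$, choose $v_k=\pm\delta_k$. Put $X_k=v_k+\dots+v_m$ and
$$H(v)=\tfrac12X_1^2+\sum_{k\ge2}X_k^2=\text{const}+\sum_{k<l}(2k-1)v_kv_l . \tag{6}$$

Partition asks whether positive integers $a_1,\dots,a_n$ have a signed sum equal to zero. It remains NP-hard when $\max a_i\le2\min a_i$. Indeed, take $U$ larger than the total and replace each item $a$ by the two items $U+a$ and $U$. This preserves the answer.

For such an instance, set
$$A=\sum a_i,\qquad \Sigma=\sum a_i^2,\qquad m=n(5n+2),\qquad D=mA^2+1 .$$
The list $\delta_m,\dots,\delta_1$ consists of $n$ phases. Phase $i$ is $Da_i$, then $(D-1)a_i$, then $5n$ zeros. View $X_m,\dots,X_1$ as the successive positions of a walk, and put $H_0=(D^2-D)\Sigma+D$.

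Suppose first that in every phase the two nonzero steps have opposite signs, say $s_iDa_i$ and $-s_i(D-1)a_i$. Let $Z_i=\sum_{l\le i}s_la_l$. Phase $i$ visits $Z_{i-1}+s_iDa_i$ once and then stays at $Z_i$. Since $2\sum_is_ia_iZ_{i-1}=Z_n^2-\Sigma$,
$$H=D^2\Sigma+D(Z_n^2-\Sigma)+\rho,\qquad 0\le\rho\le mA^2<D .$$
So $H<H_0$ exactly when $Z_n=0$.

Otherwise, let $i$ be the first phase whose two nonzero steps have equal signs. After them, the walk is at distance at least $(2D-1)a_i-A\ge Da_i$ from zero. As $\Sigma\le4na_i^2$,
$$H\ge5nD^2a_i^2\ge D^2(\Sigma+1)\ge H_0.$$

Thus the Partition instance is solvable if and only if $\min H<H_0$. Note that $2H$ is an integer.

*Step 2: encoding signs by orders.* Let $\Gamma=2\max\delta_k+1$. For each $k\le m$, create a pair of jobs with lengths $1+\eta y$, where $y=k\Gamma\pm\delta_k$ and $\eta>0$ is chosen below. For every order,
$$Q=Q_0+\eta Q_1+\dots+\eta^4Q_4 .$$
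The numbers $4Q_h$ are integers of polynomially bounded bit length, and $Q_0$ does not depend on the order.

Index the positions by $x\in\{\pm\frac12,\dots,\pm(m-\frac12)\}$. The job in position $x$ has
$$M_x=x+\frac\eta2\Big(\sum_{x'<x}y_{x'}-\sum_{x'>x}y_{x'}\Big).$$
Consequently,
$$Q_1=\sum_xy_x\Big(2x^2+\sum_{x'>x}x'-\sum_{x'<x}x'\Big)=\sum_xy_x\big(x^2+m^2-\tfrac14\big).$$
By the rearrangement inequality, $Q_1$ attains its maximum $Q_1^*$ exactly when each pair $k$ occupies positions $\pm(k-\frac12)$. Call these orders *nested*.

In a nested order, let the right and left jobs of pair $k$ have lengths $c_k+\eta v_k$ and $c_k-\eta v_k$, where $c_k=1+\eta k\Gamma$ and $v_k=\pm\delta_k$. Put
$$\mu_k=\sum_{l<k}c_l+\frac{c_k}2,\qquad Y_k=\frac{v_k}2+\sum_{l>k}v_l .$$
These jobs have $M=\mu_k-\eta Y_k$ and $M=-\mu_k-\eta Y_k$, respectively. Together they contribute
$$2(c_k^2+\eta^2\delta_k^2)(\mu_k^2+\eta^2Y_k^2)-8\eta^2c_k\mu_kv_kY_k .$$
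The sign-dependent part of $Q_2$ thus comes from $\sum_k\big(2Y_k^2-4(2k-1)v_kY_k\big)$. For $k<l$, the coefficient of $v_kv_l$ in this sum is $2(2k-1)-4(2k-1)$. By (6),
$$Q_2=c-2H(v),$$
where the constant $c$ can be computed from any one nested order.

Set $\tau=Q_0+\eta Q_1^*+\eta^2(c-2H_0+\frac12)$. Choose $1/\eta$ to be an integer of polynomial bit length that exceeds $100(1+|c|+2H_0+|Q_2|+|Q_3|+|Q_4|)$ for all orders.

A non-nested order has $Q_1\le Q_1^*-\frac14$, so $Q<\tau$. A nested order has $Q\ge\tau$ exactly when $H(v)<H_0$. Finally, multiply the lengths by $1/\eta$ and $\tau$ by $\eta^{-4}$. ∎

**Proof of Theorem 2.** If $(\log f')''$ vanishes identically, then $f$ is affine or exponential. Otherwise fix a rational $t_0>0$ with $\kappa=(\log f')''(t_0)\ne0$. Write
$$\hat f(u)=\frac{f(t_0+u)-f(t_0)}{f'(t_0)}=u+\frac A2u^2+\frac B6u^3+O(u^4),\qquad \kappa=B-A^2 .$$

Start from an instance of Lemma 9 if $\kappa>0$, and of Lemma 10 if $\kappa<0$. Let $C_j$ denote completion times in that instance, and put $d_j=(P+p_j)/2$. Let $\varepsilon=1/(KP^5)$, where $K$ is a large integer depending only on $f$. Give job $j$ length $\varepsilon p_j$ and weight
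$$w_j=p_j-\frac A2\varepsilon p_j^2+\varepsilon^2\Big(\frac B6p_j^3-\frac\kappa2p_j^2d_j\Big)>0,$$
rounded to a rational within $\varepsilon^4$. Uniformly over all orders,
$$\begin{aligned}\sum_jw_j\hat f(\varepsilon C_j)={}&\varepsilon\sum_jp_jC_j+\frac{A\varepsilon^2}2\sum_j(p_jC_j^2-p_j^2C_j)\\&+\varepsilon^3\sum_j\Big(\frac B6(p_jC_j^3+p_j^3C_j)-\frac{A^2}4p_j^2C_j^2-\frac\kappa2p_j^2d_jC_j\Big)+O(\varepsilon^4P^5).\end{aligned}$$

The telescoping identities $\sum_j\big(C_j^h-(C_j-p_j)^h\big)=P^h$, for $h=2,3,4$, show that the following sums do not depend on the order:
$$\sum p_jC_j,\qquad\sum(p_jC_j^2-p_j^2C_j),\qquad\sum\big(p_jC_j^3+p_j^3C_j-\tfrac32p_j^2C_j^2\big).$$
Hence, with an explicit constant,
$$\sum_jw_j\hat f(\varepsilon C_j)=\text{const}+\frac\kappa4\varepsilon^3Q+O(\varepsilon^3/K). \tag{7}$$
Distinct values of $Q$ differ by at least $1/4$. For large $K$, (7) therefore separates yes-instances from no-instances by a gap of order $\varepsilon^3$.

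To make these jobs start at $t_0$, add one job of length $t_0$ and weight $W$. If it is not first, its cost rises by at least $W(f(t_0+\varepsilon)-f(t_0))$, which is of order $W\varepsilon$. The total cost of the other jobs varies by at most
$$\Big(\sum_j w_j\Big)\big(f(t_0+1)-f(\varepsilon)\big)\le\varepsilon^{-O(1)}.$$
So a weight $W=\varepsilon^{-O(1)}$ forces the new job to be first.

The total cost is then $(W+\sum_jw_j)f(t_0)$ plus $f'(t_0)$ times (7). By tameness, a rational threshold in the middle third of the gap can be computed in polynomial time. ∎

## 5. Applications

**Corollary 11.** Each of the following problems has an FPTAS.

1. Block stacking without counterbalancing.
2. Robust appointment scheduling with a common underutilization rate.
3. Minimizing $\sum w_jC_j$ with processing times $(\theta_j/u_j)^k$ and resource budget $\sum u_j\le U$, for fixed rational $k>0$.

Problem 3 is also NP-hard for every such $k$.

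Problems 1 and 2 are NP-hard [4]. The best previous schemes for them were a PTAS [3] and an EPTAS [11], respectively. The complexity of Problem 3 was posed by Shabtay and Kaspi [13]; see also [5].

*Proof.* (1) Blocks with masses $\mu_j$ and half-widths $\ell_j$ give an instance of airplane refueling with $p_j=\mu_j$ and $w_j=\ell_j\mu_j$, with the same objective value [3, Theorem 9].

(2) By [11], as restated in [4, Section 2], this problem is $\Pi(f)$ with
$$f(t)=\frac{ut}{u+t}=u+u^2f_{-1}(u+t),$$
where $u>0$ is part of the input. Section 2 allows any start time $a$, so Lemma 7 holds with the sets $T_k(u+t)$ for $\beta=-1$. Since $f(\lambda t)\le\lambda f(t)$ for $\lambda\ge1$, the inequality in (5) gives an FPTAS.

(3) Fix an order, and let $W_j$ be the total weight of $j$ and all later jobs. By Hölder's inequality, the best allocation has cost
$$U^{-k}\Big(\sum_j\theta_j^{k/(k+1)}W_j^{1/(k+1)}\Big)^{k+1},$$
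attained with $u_j$ proportional to the $j$-th summand. This reformulation is known [13, 10].

After reversing the order, minimizing the sum is $\Pi(f_{1/(k+1)})$ with lengths $w_j$ and weights $\theta_j^{k/(k+1)}$. Theorems 1 and 2 now apply. Irrational powers can be rounded to polynomially many bits, which preserves both the approximation guarantee and the gap in (7). ∎

Speed scaling with power $s^\alpha$, job volumes $\nu_j$ and an energy budget is Problem 3 with $k=1/(\alpha-1)$ and $\theta_j=\nu_j^\alpha$. So minimizing weighted completion time in that model is NP-hard and has an FPTAS, for every fixed rational $\alpha>1$.
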